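# Many-Body Localization: Anomalous Self-Averaging of the Gap Ratio in Spin Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the sample-to-sample variance $(\Delta_sr)^2$ of the averaged consecutive-gap ratio, an indicator of many-body localization that has so far been investigated numerically. For $K$ spins of length $I$, independent levels would give a variance of at most about $(2I+1)^{-K}$. We prove that in the Heisenberg chain and the central spin model at exponentially strong disorder it is instead at least $\lambda^K$, up to subexponential factors. Here $\lambda=3/4$ for $I=1/2$, $\lambda=19/27$ for $I=1$, and $\lambda>2/3$ for every spin length. In the XX chain the anomaly survives the thermodynamic limit at fixed strong disorder, whereas it is absent in an interacting l-bit model. The variance can therefore tell Anderson localization from many-body localization. At fixed disorder we also show that any crossover of the mean gap ratio forces a variance that is only polynomially small, followed by a slowly decaying shoulder.

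## I. INTRODUCTION

The ratio $r$ of consecutive energy gaps is the most widely used spectral probe of many-body localization [1,2]. Its mean is close to $0.53$ in an ergodic spin system and equals $r_P=2\ln2-1$ for uncorrelated levels. Further information lies in the fluctuations of the spectral average of $r$ from one disorder realization to the next.

Schliemann, Costa, Wenk, and Egues [3] studied the variance $(\Delta_sr)^2$ of this average for Heisenberg chains and central spin models with spin lengths $1/2$ and $1$. They found a maximum near the inflection point of $\langle r\rangle$, and their data suggest that $\Delta_sr$ vanishes with growing size deep inside both phases. A peak of the same kind was reported earlier for spin-$1/2$ chains by Sierant and Zakrzewski [4]. Krajewski, Mierzejewski, and Bonča [5] concluded from numerics that, away from the crossover, the fluctuations are those of the Rosenzweig–Porter ensemble, whose localized limit consists of independent levels. Rigorous work has addressed the existence of local integrals of motion [6,7] and limiting Poisson statistics in particular models [8,9]. To our knowledge it has not addressed the size of $\Delta_sr$.

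In this work we prove bounds on $\Delta_sr$ for arbitrary spin length and for systems of arbitrarily large size. The central result is that the limit of strong disorder is not described by independent levels. With $q=2I+1$, these give a variance of at most $q^{-K}$ times a power of $K$, whereas we find

$$(\Delta_sr)^2\ge\lambda^Ke^{-o(K)},\qquad \lambda=\frac{2q^2+1}{3q^2}>\frac23 .\tag{1}$$

The precise statements are Eq. (19) for the models of Ref. [3] and Eq. (21) for the XX chain. The contrasting upper bound for interacting l-bits is Eq. (24). The peak and its vicinity are the subject of Eqs. (17) and (18).

Several ideas come from earlier work. The quantity $q^{3K}\lambda^K$ is the additive energy of the set of spin configurations, and additive energy is known to control the variance of *pair* correlations of dilated integer sequences [10]. Sorting tuples of configurations by their rank is a technique from the local random energy model [8]. The additivity of free spectra was recently shown to produce anomalous fluctuations of the spectral form factor [11], and was described there as invisible to the gap ratio. The new step here is a lower bound for the gap ratio itself. This quantity depends nonlinearly on all levels, so cancellations have to be excluded to exponential accuracy.

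Section II defines the models and develops the general bounds. They are applied to the individual systems in Sec. III, and Sec. IV gives a summary together with the questions that remain open.

## II. MODEL AND APPROACH

### A. Spin Hamiltonian

As in Ref. [3], we consider a ring of $K$ spins $\vec I_i$ and a central spin $\vec S$, all of length $S=I$:

$$H=J\sum_{i=1}^K\vec I_i\cdot\vec I_{i+1}+\frac AK\,\vec S\cdot\sum_{i=1}^K\vec I_i+2S\sum_{i=1}^Kh_iI_i^z .\tag{2}$$

The fields $h_i$ are independent and uniform in $[-h,h]$. The Heisenberg chain is the case $A=0$, with the central spin removed, and the central spin model is the case $J=0$. The total magnetization $M$ is conserved. We write $N=q^K$.

### B. Gap Ratio and Independent Levels

For a level with adjacent gaps $s,s'$, the gap ratio is $\rho(s,s')=\min(s,s')/\max(s,s')$. A missing gap at a spectral edge counts as infinite, and $\rho=0$ in that case or if both gaps vanish. Let $R$ be the sum of these ratios over one spectrum.

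The sample average is $\bar r=\mathcal R/n_{\rm tot}$. Here $\mathcal R$ is the sum of $R$ over the magnetization sectors included, and $n_{\rm tot}\le qN$ is the number of their interior levels. One may include either a single sector with $|M|\le1$ or all sectors. Dropping the smallest sectors, as in Ref. [3], changes none of our results. The disorder average and the variance of $\bar r$ are $\langle r\rangle$ and $(\Delta_sr)^2$.

We use two elementary properties throughout. First, inserting or deleting one level changes $R$ by at most $3$. Second,

$$|\partial_s\rho|,\ |\partial_{s'}\rho|\le 1/\max(s,s').\tag{3}$$

The first property and the Efron–Stein inequality [12] give, for $n$ independent levels with arbitrary distributions,

$$\operatorname{Var}\mathcal R\le9n .\tag{4}$$

For such levels $(\Delta_sr)^2$ is thus at most $q^{-K}$ times a power of $K$.

### C. Comparison of Disorder Strengths

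Let $h_0<h$. A sample of strength $h$ has all $|h_i|\le h_0$ with probability $p=(h_0/h)^K$. Conditioned on this event, it is a sample of strength $h_0$. Splitting the variance according to whether the event occurs gives

$$(\Delta_sr)_h^2\ \ge\ p\,(\Delta_sr)^2_{h_0}+\frac{p}{1-p}\big(\langle r\rangle_{h_0}-\langle r\rangle_h\big)^2 .\tag{5}$$

The last term is an instance of the Hammersley–Chapman–Robbins inequality [13]. Comparing ensembles in this way is also the idea behind the finite-size bound of Chayes et al. [14].

### D. Additive Spectra

#### 1. Lower bound on the variance

Let $\mathcal C=\{0,\dots,q-1\}^K$, and assign to $a\in\mathcal C$ the energy $a\cdot\omega$. Here $\omega=\omega^0+u$, the vector $\omega^0$ is fixed, and $u$ is uniform in $[-1,1]^K$. For $\Omega\subset\mathcal C$, let $R(\Omega)$ be the sum of gap ratios of the levels in $\Omega$. A *central slice* is a set $\Omega_*=\{a:\sum_ia_i=n_*\}$ with integer $n_*$ and $|n_*-(q-1)K/2|\le q$.

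**Theorem.** *For every $q\ge2$ and $\theta>0$ there are $\gamma>0$ and $K_0$ with the following property. Let $K\ge K_0$, and let $\mathcal R$ be the sum of $R(\Omega)$ over at most $K^2$ sets $\Omega$, one of which contains a central slice. Assume that either $\omega^0=0$, or $q=2$ and $\max_i|\omega_i^0|\le e^{\gamma K}$. Then*

$$\operatorname{Var}\mathcal R\ge N^2\lambda^Ke^{-\theta K}.\tag{6}$$

The origin of $\lambda$ is as follows. The number of pairs $a,b\in\mathcal C$ with $b-a=\tau$ is $Nw_\tau$, where

$$w_\tau=\prod_i\Big(1-\frac{|\tau_i|}q\Big),\qquad\sum_\tau w_\tau=N,\qquad\sum_\tau w_\tau^2=N\lambda^K .\tag{7}$$

A single coincidence $|\tau\cdot\omega|\lesssim1/N$ has probability about $1/N$, but it turns all these pairs into close doublets at once. This suggests a variance of $\bar r$ near $\sum_\tau w_\tau^2/N=\lambda^K$. The rest of this section proves Eq. (6) by correlating $\mathcal R$ with a test function that detects such coincidences.

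#### 2. Preliminaries and test function

We need three facts from linear algebra.

(a) If $v_1,\dots,v_\ell$ are linearly independent integer vectors, the joint density of the $v_k\cdot\omega$ is at most $1$. To see this, change variables in $\ell$ coordinates with a nonzero, hence integer, minor.

(b) An $\ell$-dimensional affine subspace contains at most $q^\ell$ points of $\mathcal C$, since its points are determined by $\ell$ coordinates.

(c) Let $v_0,\dots,v_\ell$ be integer vectors with entries bounded by $q$. If $v_0$ is not in the span of the others, there is a $v$ with $v\cdot v_0=1$, $v\cdot v_k=0$ for $k\ge1$, and $\|v\|_1$ bounded in terms of $\ell$ and $q$. If $v_0$ is a combination of linearly independent $v_k$, the coefficients lie in a finite set of rationals depending only on $\ell$ and $q$. Both statements follow from Cramer's rule.

Let $f(x)=q^{-1}\sum_{k=0}^{q-1}e^{2\pi ikx}$. Then $q\int_0^1|f|^4=\lambda$. Since $|f|<1$ almost everywhere,

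$$\mu:=\max\Big\{q\int_0^1|f|^5,\ \frac1q\Big\}<\lambda .$$

Fix $0<\beta\le\min(\theta/6,1/10)$ with $\mu<\lambda e^{-3\beta}$. Exponents $0<\gamma<\alpha<\beta$ will be chosen below. The relevant energy scales are

$$\epsilon=\frac{e^{-\beta K}}N,\qquad\eta=\frac{e^{-\beta K/2}}N,\qquad\delta_\pm=\frac{e^{\pm\alpha K}}N .$$

Fix an even $j\ge4$ with $j\beta\ge6\ln q$. Let $\Phi$ be smooth, even, and supported in $(-1,1)$, with $\Phi^{(j-2)}(0)=1/2$. Then $\varphi=\Phi^{(j)}$ obeys

$$\int\varphi(x)\,dx=0,\qquad\int|x|\,\varphi(x)\,dx=1 .\tag{8}$$

Constants $C$ depend only on $q$, $\beta$, and $\Phi$, and $K$ is always taken large.

Let $\chi(u)=\prod_i\chi_1(u_i)$, where $0\le\chi_1\le1$ is smooth, supported in $(-1,1)$, and equal to $1$ for $|u_i|\le1-1/K$. It can be chosen so that derivatives of $\chi$ of order $k\le j$ are bounded by $CK^k$.

Let $\mathcal T$ be the set of vectors $\tau\in\mathcal C-\mathcal C$ in which each of the values $-(q-1),\dots,q-1$ occurs. Such a vector has entries $1$ and $q-1$. Its only multiples in $\mathcal C-\mathcal C$ are therefore $0$ and $\pm\tau$. The test function is

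$$Y=\chi\sum_{\tau\in\mathcal T}w_\tau\varphi_\tau,\qquad\varphi_\tau=\varphi(\tau\cdot\omega/\epsilon).$$

Whenever $v\cdot\tau=1$ we have $\varphi_\tau=\epsilon^j\partial_v^j\Phi(\tau\cdot\omega/\epsilon)$. Integrating by parts along $v$ gives $|\mathbb E\chi\varphi_\tau|\le C(K\epsilon)^j$. The same bound holds for $\mathbb E\chi^2\varphi_\tau\varphi_{\tau'}$ if $\tau'\ne\pm\tau$, because (c) lets us choose $v\cdot\tau'=0$. The terms with $\tau'=\pm\tau$ are at most $C\epsilon$ by (a). With Eq. (7),

$$|\mathbb EY|\le CN(K\epsilon)^j,\qquad\mathbb EY^2\le Ce^{-\beta K}\lambda^K .\tag{9}$$

For $\tau\in\mathcal T$, call a pair $\{a,a+\tau\}\subset\Omega$ a *doublet*. Different doublets are disjoint because $2\tau\notin\mathcal C-\mathcal C$. Let $\Omega^\tau$ be the set that remains when all of them are deleted. We first show that $\Omega^\tau$ hardly correlates with $\varphi_\tau$, and then restore the doublets one at a time.

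#### 3. Spectrum without doublets

We claim that for every $\Omega\subset\mathcal C$,

$$\sum_{\tau\in\mathcal T}w_\tau\big|\mathbb E[\chi\varphi_\tau R(\Omega^\tau)]\big|\le CKN\mu^K .\tag{10}$$

The starting point is the identity

$$\rho(s,s')=\int_0^\infty\frac{dz'}{z'^2}\int_0^{z'}dz\ \mathbf 1(z<s\le z')\,\mathbf 1(z<s'\le z').\tag{11}$$

We may restrict $z'$ to $[N^{-4},N^4]$ at a cost of $CN^{-3}$ per level in expectation. Indeed, the width of the spectrum is less than $N$, and by (a) a given gap is below $N^{-4}$ with probability at most $N^{-3}$. The restricted measure in Eq. (11) has total mass $8\ln N=O(K)$.

For a level $\sigma\in\Omega^\tau$, put $y_c=(c-\sigma)\cdot\omega$. The integrand of Eq. (11) is a signed sum of four functions of the form

$$V=\prod_{c\in\Omega^\tau\setminus\{\sigma\}}\mathbf 1\big(y_c\notin[-z_-,z_+]\big),\qquad z_\pm\in\{z,z'\}.$$

It therefore suffices to bound $\sum_\tau w_\tau\sum_\sigma|\mathbb E[\chi\varphi_\tau V]|$ by $CN\mu^K$, uniformly in $z_\pm>0$. Contributions of size $CN^{-3}$ for each $(\tau,\sigma)$ are harmless, since they add up to at most $C/N$.

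Write $\mathbf 1(y\notin[-z_-,z_+])=G(y)+B(y)$ with $G,B\ge0$. Here $G$ is smooth, vanishes on $[-z_-,z_+]$, equals $1$ at distances beyond $\eta$ from this interval, and obeys $|G^{(k)}|\le C\eta^{-k}$ for $k\le j$. Both $B$ and the derivatives of $G$ are then supported in a set $\mathcal W$ of measure $2\eta$. Expanding the product gives

$$V=\sum_XV_X,\qquad V_X=\prod_{c\in X}B(y_c)\prod_{c\notin X}G(y_c)\ge0,$$

where $X$ runs over the subsets of $\Omega^\tau\setminus\{\sigma\}$.

Let $n$ be the number of $c\ne\sigma$ with $y_c\in\mathcal W$. If $n\ge q^{\ell-1}$, then by (b) the corresponding vectors $c-\sigma$ include $\ell$ independent ones. Fact (a) gives

$$\mathbb P(n\ge q^{\ell-1})\le(2N\eta)^\ell=(2e^{-\beta K/2})^\ell .$$

Hence every fixed moment of $n$ is bounded, and there is a constant $L$ with $\mathbb P(n>L)\le N^{-3}$. We distinguish three kinds of sets $X$.

(i) *$|X|>L$.* These terms sum to at most $\mathbf 1(n>L)$ and are harmless.

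(ii) *$|X|\le L$, and $\tau$ is not in the span of $X-\sigma$.* By (c), choose a bounded $v$ orthogonal to $X-\sigma$ with $v\cdot\tau=1$. The factors $B$ are constant along $v$. After $j$ integrations by parts, the derivatives act only on $\chi$ and the factors $G$, and they produce at most $C[(1+n)/\eta]^j$. For each $\omega$, at most $(1+n)^L$ sets $X$ contribute. The total is at most

$$C(\epsilon/\eta)^j\,\mathbb E(1+n)^{j+L}\le CN^{-3},$$

which is again harmless.

(iii) *$|X|\le L$, and $\tau$ is in the span of $X-\sigma$.* There are $c_1,\dots,c_k\in X$ with independent $c_i-\sigma$ such that

$$\tau=\sum_{i=0}^k\xi_ic_i,\qquad c_0=\sigma,\qquad\sum_{i=0}^k\xi_i=0 .\tag{12}$$

By (c), the $\xi_i$ come from a fixed finite set. At least three of them are nonzero. Otherwise a nonzero multiple of $\tau$, hence $\pm\tau$ itself, would be a difference of two points of $\Omega^\tau$.

Since $\sum_XV_X\le1$, the terms of this kind are bounded by a constant times the probability that some tuple obeying Eq. (12) has $y_{c_1},\dots,y_{c_k}\in\mathcal W$. For one tuple this probability is at most $(2\eta)^k$.

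It remains to count the tuples for given $\xi$. Their number, summed over $\tau$ with weight $w_\tau$, is at most $N^{-1}$ times the number of solutions of $b-a=\sum_i\xi_ic_i$ in $\mathcal C^{k+3}$. This bound equals $N^{k+2}P^K$, where $P$ is the probability that the equation holds at one site for independent uniform entries.

After clearing denominators, $P=\int_0^1\prod_lf(m_lx)\,dx$ with at least five nonzero integers $m_l$. Hölder's inequality gives $P\le\int_0^1|f|^5\le\mu/q$. The terms of kind (iii) thus contribute at most $CN\mu^K\sum_{k\le L}(2N\eta)^k\le CN\mu^K$. This proves Eq. (10).

#### 4. Contribution of one doublet

Restoring the doublets in any fixed order writes $R(\Omega)-R(\Omega^\tau)$ as a sum with one term per doublet:

$$D=R(\Gamma\cup\{a,b\})-R(\Gamma),\qquad b=a+\tau,\qquad\Omega^\tau\subset\Gamma\subset\Omega\setminus\{a,b\}.$$

Note that $|D|\le6$.

Call $c$, or the triple $(a,b,c)$, *regular* if all $q^3$ patterns $(a_i,b_i,c_i)$ occur among the sites. Then $b-a\in\mathcal T$, and the three points are affinely independent.

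The plane of a regular triple contains no further point of $\mathcal C$. Indeed, the patterns $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ force the three affine coordinates of such a point to be nonnegative integers, and they sum to one. In particular, a regular $c\in\Omega$ belongs to no doublet and so lies in $\Gamma$. Let $n_{\rm irr}$ be the number of irregular $c\in\mathcal C$.

Choose a site $i$ with $\tau_i=1$, and write $\omega=\omega'+se_i$ with $s=\tau\cdot\omega$. The point $\omega'$ depends only on the $u_k$ with $k\ne i$. Replacing $\chi$ by its value at $s=0$ gives

$$\mathbb E[\chi\varphi_\tau D]=\mathbb E_\tau\mathcal D+O(K\epsilon^2),\qquad\mathcal D=\int ds\,\varphi(s/\epsilon)\,D(\omega'+se_i).$$

Here $\mathbb E_\tau$ is the average over those $u_k$ with weight $\frac12\chi(\omega'-\omega^0)$.

From now on $y_c=(c-a)\cdot\omega'$ for $c\in\Gamma$. None of the vectors $c-a$ is parallel to $\tau$. Under $\mathbb E_\tau$, each $y_c$ therefore has a density $p_c\le1$. Solving for one coordinate $u_k$ shows that $|p_c'|\le CK$. If $c$ is regular and $c'\ne c$, the vectors $\tau$, $c-a$, $c'-a$ are independent, so the joint density of $y_c$ and $y_{c'}$ is at most $1$. Define

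$$\Pi=\sum_{c\in\Omega\ \rm regular}p_c(0),\qquad Q(y)=\epsilon\min(1,\epsilon/|y|).$$

The leading contribution comes from a third level close to the doublet. Relative to level $a$, the three energies are $0$, $s$, and $y_c+(c-a)_is$. Let $\Psi_c(y_c,s)$ be their gap ratio, and let $\psi_c(y)=\int ds\,\varphi(s/\epsilon)\Psi_c(y,s)$. Then $|\psi_c|\le CQ$.

Each side of the doublet contributes $\int_0^{\delta_-}\rho(|s|,y)\,dy=|s|/2+|s|\ln(\delta_-/|s|)$, up to $O(|s|)$. Hence

$$\int_{|y|<\delta_-}\Psi_c\,dy=2|s|\ln\frac{\delta_-}{|s|}+O(|s|).$$

Put $F=\sum_{c\in\Omega\ \rm regular}\mathbf 1(|y_c|<\delta_-)\,\psi_c(y_c)$. Equation (8) and $\ln(\delta_-/\epsilon)=(\beta-\alpha)K$ yield

$$\mathbb E_\tau F=\epsilon^2\big[2(\beta-\alpha)K+O(1)\big]\Pi+O(\epsilon^2K^2).\tag{13}$$

We now bound $\mathcal D-F$. Let $g\le g'$ be the two smallest values of $|y_c|$, and let $c_*$ attain $g$. As functions of $s$, all ordered gaps have Lipschitz constant at most $2q$.

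If $g\ge10q\epsilon$, every ratio that does not cancel in $D$ involves a gap of at least $g/2$. Equation (3) and $\int\varphi=0$ then give $|\mathcal D|\le C\epsilon^2/g$. Together with $|D|\le6$, this shows $|\mathcal D|\le CQ(g)$ for all $g$. There are three cases.

(i) *$g\ge\delta_-$.* Here $F=0$ and

$$|\mathcal D|\le C\epsilon^2\Big[\frac1{\delta_+}+\sum_c\frac{\mathbf 1(\delta_-\le|y_c|\le\delta_+)}{|y_c|}\Big].$$

For regular $c$ use $p_c(y)\le p_c(0)+CK\delta_+$, and otherwise use $p_c\le1$. The expectation is at most $C\epsilon^2[\alpha K\Pi+Kn_{\rm irr}+Ne^{-\alpha K}]$.

(ii) *$g<\delta_-$, $g'\ge2\delta_-$, and $c_*$ is regular.* Every ratio in $D$ other than $\Psi_{c_*}$ involves a gap of at least $\delta_-/2$. Thus $|\mathcal D-F|\le C\epsilon^2/\delta_-$. The expectation is at most $C\epsilon^2(\Pi+K)$.

(iii) *All remaining cases.* Here $|\mathcal D|+|F|$ is at most $C\sum Q(y_c)$. The sum runs over those $c$ with $|y_c|<\delta_-$ that are irregular, or are regular and accompanied by some $c'\ne c$ with $|y_{c'}|<2\delta_-$. Since $\int_{|y|<\delta_-}Q\le C\epsilon^2K$, the density bounds give an expectation of at most $C\epsilon^2K(n_{\rm irr}+N^2\delta_-)$. Note that $N^2\delta_-=Ne^{-\alpha K}$.

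The constants do not depend on $\alpha$. We fix $\alpha$ so small that the resulting coefficient $2\beta-C\alpha-C/K$ of $\epsilon^2K\Pi$ exceeds $\beta$ for large $K$. Combining the three cases with Eq. (13),

$$\mathbb E[\chi\varphi_\tau D]\ge\epsilon^2K\big[\beta\Pi-C(n_{\rm irr}+Ne^{-\alpha K})\big].\tag{14}$$

#### 5. Sum over doublets

Define a probability on triples in $\mathcal C^3$ by

$$\mathsf P(a,b,c)=w_{b-a}/Z,\qquad Z=N^3\lambda^K .$$

It is a product over sites, and every pattern has positive probability. Hence $\mathsf P(\text{irregular})\le q^3e^{-c_0K}$ for some $c_0>0$ depending only on $q$. Fix $\gamma<\min(\alpha,c_0)/4$.

We first find many triples with nearly equal mean energies. Under $\mathsf P$, the point $c$ is uniform and independent of $(a,b)$. The entries of $a$ are independent, with a symmetric law of full support that is uniform for $q=2$. By the local central limit theorem, both $a$ and $c$ lie in $\Omega_*$ with probability at least $1/K$.

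If $\omega^0=0$, put $\mathcal A=\Omega_*$. If $q=2$, divide $\Omega_*$ into bins of width $1/4$ according to $a\cdot\omega^0$, and let $\mathcal A$ be the largest bin. In both cases $\mathsf P(a\in\mathcal A)$ and $\mathsf P(c\in\mathcal A)$ are at least $K^{-3}e^{-\gamma K}$.

The kernel $w_{b-a}$ is positive semidefinite, being the autocorrelation of the indicator of $\mathcal C$. The Cauchy–Schwarz inequality gives $\mathsf P(a,b\in\mathcal A)\ge\mathsf P(a\in\mathcal A)^2$, so that

$$\mathsf P(a,b,c\in\mathcal A)\ge K^{-9}e^{-3\gamma K}.\tag{15}$$

Next we show that $p_c(0)\ge K^{-2}/C$ for every regular triple in $\mathcal A$. This number is the $\chi$-weighted joint density of $(b-a)\cdot\omega$ and $(c-a)\cdot\omega$ at the origin. Solve these two equations for the $u_k$ at one site with pattern $(0,1,0)$ and one with pattern $(0,0,1)$.

Both solutions lie in $[-1/2,1/2]$ if the two linear forms in the remaining $u_k$ have modulus at most $1/4$. This condition defines a symmetric convex set, and $O(K^2)$ translates of that set cover the cube $|u_k|\le1-1/K$. By Anderson's inequality [15], no translate has a larger intersection with this cube than the set itself. The cube has probability at least $1/4$, and $\chi=1$ on it. The bound on $p_c(0)$ follows.

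Now sum Eq. (14) over all doublets with weights $w_\tau$, and over all sets $\Omega$. The terms $\Pi$ are nonnegative, so we may keep only the triples in $\mathcal A$. With Eqs. (10) and (15),

$$\mathbb E[Y\mathcal R]\ge\epsilon^2Z\Big[\frac{e^{-3\gamma K}}{CK^{10}}-CK^3\big(e^{-c_0K}+e^{-\alpha K}\big)\Big]-CK^3N\mu^K\ge2N\lambda^Ke^{-3\beta K}.\tag{16}$$

The last step uses $\epsilon^2Z=N\lambda^Ke^{-2\beta K}$ and our choices of $\beta$ and $\gamma$.

By Eq. (9) and $\mathcal R\le K^2N$, the product $\mathbb EY\,\mathbb E\mathcal R$ tends to zero and is negligible in comparison. Therefore

$$\operatorname{Var}\mathcal R\ge\frac{\operatorname{Cov}(Y,\mathcal R)^2}{\mathbb EY^2}\ge\frac{N^2\lambda^Ke^{-5\beta K}}C\ge N^2\lambda^Ke^{-\theta K},$$

which completes the proof of the theorem.

## III. ANALYTICAL RESULTS

### A. Heisenberg Chain and Central Spin Model

We begin with the transition region. Divide an interval $[h_1,h_2]$ into $\lceil K\ln(h_2/h_1)\rceil$ geometric steps. Each step has $p\ge1/e$ in Eq. (5), and at least one step carries its share of the change of $\langle r\rangle$. For all $J$, $A$, $I$, and $K$ it follows that

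$$\sup_{h_1\le h\le h_2}\Delta_sr\ \ge\ \frac{|\langle r\rangle_{h_2}-\langle r\rangle_{h_1}|}{\sqrt{e-1}\,\lceil K\ln(h_2/h_1)\rceil}.\tag{17}$$

A change of $\langle r\rangle$ of order one within a bounded range of $\ln h$ thus forces $\Delta_sr$ to reach at least order $1/K$. If $\Delta_sr$ is exponentially small on both sides, it must have a maximum in between. The bound is largest where $\langle r\rangle$ varies fastest, in line with the observations of Refs. [3,4].

Equation (5) also limits the decay beyond the maximum. Suppose that $\langle r\rangle_{h_0}$ and $\langle r\rangle_h$ differ by at least $\kappa>0$, as they do if $h_0$ is ergodic and $h$ is localized. Then

$$(\Delta_sr)_h^2\ge\kappa^2(h_0/h)^K .\tag{18}$$

For $h<qh_0$ this exceeds the independent-level bound exponentially. If there is a transition at $h_c$, the fluctuations are therefore anomalous up to at least $2h_c$ for $I=1/2$ and $3h_c$ for $I=1$.

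The result for strong disorder needs no assumption about the phases. *For the Hamiltonian (2) with any spin length, and for any sequence of couplings with $h\ge(3q/2)^K\max(|J|,|A|)$,*

$$\liminf_{K\to\infty}\frac1K\ln(\Delta_sr)^2\ \ge\ \ln\frac{2q^2+1}{3q^2}.\tag{19}$$

To prove this, divide $H$ by $2Sh$, which leaves $\bar r$ unchanged. The field term then has the levels $a\cdot u$, up to a common shift, where $a_i=I_i^z+I$ and $u_i=h_i/h$.

For the chain, a magnetization sector is a slice of $\mathcal C$. With the central spin present, $S^z$ is fixed by $M$ and $a$, so a sector is a union of at most $q$ adjacent slices. In both cases the theorem applies with $\omega^0=0$. The average $\bar r_0$ of the field term alone therefore has variance at least $\lambda^Ke^{-o(K)}$.

The exchange terms have norm at most $\zeta=CK(3q/2)^{-K}$. By Weyl's inequality they move each ordered level by at most $\zeta$. By Eq. (3) they change each ratio by at most $C\min(1,\zeta/s)$, where $s$ is the unperturbed gap above that level.

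For a level with given label $a$, fact (a) gives $\mathbb P(s<x)\le Nx$. Hence $\mathbb E\min(1,\zeta^2/s^2)\le2N\zeta$, and Jensen's inequality yields

$$\mathbb E(\bar r-\bar r_0)^2\le CN\zeta\le CK(2/3)^K .$$

Since $\lambda>2/3$, this is exponentially smaller than the variance of $\bar r_0$. Equation (19) follows from the triangle inequality for standard deviations.

For $I=1/2$ the variance exceeds the independent-level bound by at least $(3/2)^K$, and for $I=1$ by at least $(19/9)^K$, up to subexponential factors. Longer spins enlarge the Hilbert space, but they never bring the rate below $2/3$.

### B. XX Chain

Without the Ising interaction, the anomaly persists when $K\to\infty$ at fixed disorder. Consider the open spin-$1/2$ chain

$$H_{XX}=J\sum_{i=1}^{K-1}\big(I_i^xI_{i+1}^x+I_i^yI_{i+1}^y\big)+\sum_{i=1}^Kh_iI_i^z,\qquad J\ne0.\tag{20}$$

*For every $\theta>0$ there is an $h_\theta$ such that, for each fixed $h\ge h_\theta|J|$,*

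$$\liminf_{K\to\infty}\frac1K\ln(\Delta_sr)^2\ \ge\ \ln\frac34-\theta .\tag{21}$$

After a Jordan–Wigner transformation, the levels in units of $h$ are $a\cdot\omega$ up to a common shift. The $\omega_k$ are the eigenvalues of the tridiagonal matrix $T$ with diagonal entries $u_i=h_i/h$ and hopping $t=|J|/2h$. We take $t$ small, so that the spectrum lies in $[-2,2]$.

The $\omega_k$ are correlated. We show that, on a sufficiently large set of samples, they are nevertheless almost uniformly distributed over small cubes. Take $\gamma$ from the theorem with $q=2$ and $\theta/2$ in place of $\theta$. Put $\nu=\gamma/2$ and $\kappa_n=t^{1/2}e^{-\nu n}$.

#### 1. Samples without resonances

Condition on $|u_i|\le1-1/K$ for all $i$. This event has probability at least $1/4$, and the $u_i$ remain independent with densities at most $1$.

For $1\le x,n\le K$, let $T_{x,n}$ be the restriction of $T$ to the sites within distance $n$ of $x$, with normalized eigenvectors $\psi_k$. Let $B_{x,n}$ be the event that two of its eigenvalues are within $\kappa_n$ of each other, or that

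$$\sum_k|\psi_k(x)|^{3/2}|\psi_k(y)|^{1/2}>t^{n/4}\tag{22}$$

for a site $y=x\pm n$ of the chain.

Minami's estimate [16] states that, for $m$ sites with densities at most $1$, an interval of length $\ell$ contains two eigenvalues with probability at most $(\pi m\ell)^2$. Covering $[-2,2]$ by intervals of length $2\kappa_n$ bounds the probability of the first alternative by $Cn^2\kappa_n$.

For the second alternative we use the fractional moment method [17]. Take $y=x+n$; the other side is identical. At energy $E$,

$$\Big|\frac{\psi(y)}{\psi(x)}\Big|=\prod_{l=x+1}^y|tm_l|,\qquad m_l=\frac1{u_l-E-t^2m_{l+1}},\qquad m_{y+1}=0.$$

This expression does not involve $u_x$. Spectral averaging states that $\int du_x\sum_k\psi_k(x)^2F(\omega_k)=\int F(E)\,dE$ for every such function $F\ge0$. Apply it to the square root of the ratio, restricted to $|E|\le2$.

Then integrate over $u_{x+1},u_{x+2},\dots$ in turn, using $\int_{-1}^1|u-z|^{-1/2}du\le4$. The mean of the sum in Eq. (22) is at most $4(4t^{1/2})^n$. With Markov's inequality we obtain, for small $t$,

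$$\mathbb P(B_{x,n})\le Cn^2t^{1/4}e^{-\nu n}.$$

The Lovász local lemma [18] states the following. If $\mathbb P(B)\le z_B\prod_{B'}(1-z_{B'})$ for every event $B$, where $B'$ runs over the events sharing variables with $B$, then with probability at least $\prod_B(1-z_B)$ none of the events occurs.

Choose $z_{x,n}=t^{1/8}e^{-\nu n/2}$. The event $B_{x,n}$ shares variables only with those $B_{x',n'}$ that have $|x-x'|\le n+n'$. The product over these is at least $\exp(-C_\nu t^{1/8}n)$, so the hypothesis holds for small $t$. The set $\mathcal G$ of samples that obey our conditioning and avoid all $B_{x,n}$ therefore has

$$\mathbb P(\mathcal G)\ge\tfrac14\exp(-C_\nu t^{1/8}K).\tag{23}$$

Resonance-free events of exponentially small probability play a similar role in Ref. [7].

On $\mathcal G$ we follow an eigenvector from each site $x$, starting with $\psi^{(0)}=e_x$. Suppose that $\psi^{(n)}$ is a normalized eigenvector of $T_{x,n}$ with $|\psi^{(n)}(x)|\ge0.9$. The failure of Eq. (22) gives $|\psi^{(n)}(x\pm n)|\le2t^{n/2}$, which also holds for $n=0$.

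Extended by zero, $\psi^{(n)}$ solves the eigenvalue equation of $T_{x,n+1}$ with an error of norm at most $3t^{1+n/2}$. The eigenvalues of that matrix are $\kappa_{n+1}$ apart. It therefore has a normalized eigenvector $\psi^{(n+1)}$ with

$$\|\psi^{(n+1)}-\psi^{(n)}\|\le\frac{9t^{1+n/2}}{\kappa_{n+1}}=9\,(t^{1/2}e^\nu)^{n+1}.$$

For small $t$ these distances add up to less than $0.1$, so the induction continues up to $n=K$. Each site thus carries weight at least $0.81$ of some eigenvector of $T$, and different sites have different eigenvectors.

#### 2. Distribution of the single-particle energies

The Jacobian matrix of the map $u\mapsto\omega$ is $P_{kx}=\psi_k(x)^2$, and its rows sum to one. At a point $u^*\in\mathcal G$, a relabeling of the eigenvalues gives $\|P-1\|\le0.38$ in the maximum row-sum norm.

Consider the ball of radius $\varrho=\kappa_KK^{-3}$ around $u^*$ in the maximum norm. The eigenvalues of $T$ are $\kappa_K$ apart at $u^*$, so the eigenvectors change by $O(K^{-3})$ within the ball. For large $K$ we therefore have $\|P-1\|\le1/2$ there, and $\det P$ varies by less than a factor $2$. By the contraction principle the map is injective on the ball, its inverse has Lipschitz constant $2$, and its image contains the ball of radius $\varrho/2$ around $\omega(u^*)$.

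Divide the space of ordered eigenvalues by a grid of open cubes of side $\varrho/4$. For almost every $u^*\in\mathcal G$, the point $\omega(u^*)$ lies in one of these cubes. The connected component of its preimage that contains $u^*$ stays within distance $\varrho/2$ of $u^*$. This component is mapped bijectively onto the cube, and conditionally on it the density of $\omega$ is at least half the uniform density. Different components are disjoint, and together they cover $\mathcal G$ up to a null set.

After rescaling by $8/\varrho$, each cube has the form required in the theorem, with $|\omega_i^0|\le24/\varrho\le e^{\gamma K}$ for large $K$. Summing the conditional variances over the components gives

$$\operatorname{Var}\mathcal R\ge\tfrac12\,\mathbb P(\mathcal G)\,N^2(3/4)^Ke^{-\theta K/2}.$$

By Eq. (23), this proves Eq. (21) as soon as $C_\nu t^{1/8}\le\theta/2$.

### C. Interacting Local Integrals of Motion

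For comparison, consider the l-bit description of a many-body localized phase [19],

$$H=\sum_{X\subset\{1,\dots,K\}}J_X\prod_{i\in X}\sigma_i^z ,$$

with Pauli matrices $\sigma_i^z$. Let the $J_X$ be independent centered Gaussians whose variances are at least $4^{-K}$ and sum to at most $K^2$. Couplings with standard deviation $2^{-\operatorname{diam}X}$ are an example. *For the full spectrum, or for one sector with $|M|\le1$, one has $\langle r\rangle\to r_P$ and*

$$(\Delta_sr)^2\le K^C\,2^{-K}.\tag{24}$$

To see this, split an independent Gaussian of variance $4^{-K}$ off every coupling. By orthogonality of the products $\prod_{i\in X}\sigma_i^z$, the levels become $e_a$ plus independent Gaussian noise of width $b=2^{-K/2}$. Given the $e_a$, Eq. (4) bounds the conditional variance. It remains to control the conditional mean.

Let $\phi_a$ be the density of level $a$, and let $\phi=\sum_a\phi_a$. We claim that the mean ratio of a level placed at energy $E$ differs from $r_P$ by at most

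$$\frac{CK^5}{b\,\phi(E)}+Ce^{-K^2/8}.\tag{25}$$

This is trivial if $b\phi(E)\le K^4$. Otherwise consider a window of half-width $W=K^2/\phi(E)\le b/K^2$ around $E$.

By Le Cam's inequality [20], the other levels in the window form a Poisson process up to an error in total variation. This error is at most the sum of their squared probabilities to lie in the window, which is $O(K^2W/b)$.

The densities with $|e_a-E|\le Kb$ vary across the window by a relative amount $O(KW/b)$. All other densities together have mass $O(e^{-K^2/8})$ in it. Replacing the intensity by the constant $\phi(E)$ therefore costs $O(K^3W/b+e^{-K^2/8})$. For this homogeneous process the mean ratio is $r_P$, and both neighbors lie inside the window except with probability $2e^{-K^2}$. This proves Eq. (25).

Integrate Eq. (25) against $\phi$ over $|E|\le e_{\max}+Kb$, where $e_{\max}=\max_a|e_a|$. The mass of $\phi$ outside this range is negligible. For $n\ge2^K/K$ levels we obtain

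$$\big|\mathbb E[R\,|\,e]-nr_P\big|\le CK^5(e_{\max}/b+K).$$

The standard bound on Gaussian maxima gives $\mathbb Ee_{\max}^2\le CK^3$. Dividing by $n-2$ and adding the conditional variance proves Eq. (24).

Equations (21) and (24) describe two localized systems whose variances differ by an exponentially large factor.

## IV. SUMMARY AND OUTLOOK

We have obtained rigorous bounds on the sample-to-sample variance of the gap ratio for arbitrary system size. In the Heisenberg chain and the central spin model, a crossover of $\langle r\rangle$ enforces a variance that is only polynomially small, followed by a shoulder that decays no faster than $(h_0/h)^K$. In the limit of strong disorder the variance is at least $\lambda^K$ up to subexponential factors, with $\lambda>2/3$ for every spin length. Neither the shoulder nor this limit can be reproduced by independent levels.

The strong-disorder anomaly comes from the repetition of the same gap throughout an additive spectrum. It is present in the Anderson-localized XX chain at fixed disorder and is removed by sufficiently generic interactions between l-bits. The decay rate of $\Delta_sr$ thus carries information about interactions in the localized phase.

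Three limitations should be stated. First, Eqs. (19) and (21) are lower bounds. We expect the rate $\lambda$ to be exact in the strong-disorder limit, but we have not proved a matching upper bound. Second, Eq. (19) requires exponentially large disorder, and we make no such claim for the interacting chain at fixed large $h/J$. If that chain behaves like the l-bit model of Sec. III C, then $\Delta_sr$ must rise again at very strong disorder, which could be tested in small systems. Third, our results neither establish nor locate the transition itself. Whether the maximum of $\Delta_sr$ stays of order one as $K\to\infty$ remains open.
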